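\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\hil}{\mathscr{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\hnorm}[1]{\lVert #1 \rVert_{\hil}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Extension technique for sectorial operators]{Extension technique for complete Bernstein functions of sectorial operators}
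\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwaśnicki and Mucha identified complete Bernstein functions of $T = -\Delta$ on $\leb^2(\R^d)$ with Dirichlet-to-Neumann maps of the equations $u'' = A(ds) T u$, where $A$ is a Krein's string. We determine which closed operators on a Banach space can take the place of $-\Delta$. The identification holds, with equality of domains, for every string and every densely defined sectorial operator of any angle less than $\pi$. Conversely, unique solvability of the Robin problem for all strings forces $T$ to be such an operator. Bounded solutions need not exist in this generality. They are replaced by solutions of square-root growth, and the exponent $\tfrac12$ is the only one that works.

We also give a necessary and sufficient condition for weak solvability for a single string, and we show that uniformly bounded extensions exist precisely when $-T$ generates a bounded $C_0$-semigroup.
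\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $T$ be a densely defined operator on a complex Banach space $X \ne \{0\}$. Suppose that $T$ is \emph{non-negative} (or \emph{sectorial}): it is closed, it has no spectrum in $(-\infty, 0)$, and
\begin{equation}\label{eq:M}
 M = \sup_{k \ge 0} \|J_k\| < \infty , \qquad \text{where } J_k = (1 + k T)^{-1} .
\end{equation}
By a theorem of Balakrishnan~\cite{b60}, the equation $u'' = T u$ on $(0, \infty)$ has exactly one bounded solution with a given value $u(0) = f$, and the map $f \mapsto -u'(0)$ is the square root of~$T$. For $T = -\Delta$ on $\leb^2(\R^d)$, Caffarelli and Silvestre~\cite{cs07} obtained the other fractional powers by inserting a power weight into the equation. Kwaśnicki and Mucha~\cite{km18} then studied the equation
\begin{equation}\label{eq:main}
 u''(s) = A(ds) \, T u(s) , \qquad s \in (0, R) ,
\end{equation}
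for an arbitrary \emph{Krein's string}, that is, a locally finite measure $A$ on $[0, R)$, with $R \in (0, \infty]$. Their main result, Theorem~1 in~\cite{km18}, identifies the Dirichlet-to-Neumann operator with $\psi(-\Delta)$, where $\psi$ is the complete Bernstein function that corresponds to $A$.

Two kinds of results are available for more general operators. The first concerns fractional powers only. After the work of Stinga and Torrea~\cite{st10}, Galé, Miana and Stinga~\cite{gms13}, and Arendt, ter Elst and Warma~\cite{atw18}, Meichsner and Seifert~\cite{ms20} settled the extension problem for fractional powers of every densely defined non-negative operator. The second kind allows general strings, but it requires a semigroup. Assing and Herman~\cite{ah21} treated generators of diffusions. Hauer and Lee~\cite{hl21}, whose result is the closest to ours, treated generators of contraction $C_0$-semigroups on Banach spaces, for strings of infinite length with $0$ in their support, and for boundary values in $\dom(T)$.

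The aim of this article is to remove the restrictions on the string, on the operator and on the boundary value at the same time, and to show that the resulting class of operators cannot be enlarged. A different generalisation of~\cite{km18}, to non-symmetric equations in the half-plane, is due to Kwaśnicki~\cite{k22}; such equations are not considered here.

\subsection{Extension technique}

In the main text we assume that $A(\{0\}) = 0$. An atom at the origin only adds a multiple of $T$ to the operators involved, and Theorem~\ref{Thm:op} is extended to this case in Appendix~\ref{app:atom}. Set
\[
 \rho(s) = 1 + s \quad \text{if } R = \infty , \qquad \rho(s) = R - s \quad \text{if } R < \infty .
\]

\begin{definition}\label{def:harm}
Let $T$ be a closed operator. A continuous function $u : [0, R) \to X$ is \emph{harmonic} if for every $h \in C_c^\infty((0, R))$ we have
\[
 \int h u \, dA \in \dom(T) , \qquad T \int h u \, dA = \int_0^R h''(s) u(s) \, ds .
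\]
It is \emph{tempered} if $\|u(s)\| \le C \rho(s)^{1/2}$ for some $C$ and all $s$.
\end{definition}

The Dirichlet-to-Neumann operator is given by
\[
 L f = -u'(0) = -\lim_{s \to 0^+} \frac{u(s) - u(0)}{s} .
\]
Its domain consists of the boundary values $f = u(0)$ of those tempered harmonic functions for which the limit exists in norm. The operator $\psi(T)$ is defined by Hirsch's functional calculus, recalled in Section~\ref{sec:cbf}.

\begin{Theorem}\label{Thm:op}
Let $T$ be densely defined and non-negative, let $A$ be any string, and let $\psi$ be the corresponding complete Bernstein function. Then a tempered harmonic function is uniquely determined by its boundary value, and
\[
 L = \psi(T) , \qquad \dom(L) = \dom(\psi(T)) .
\]
The extension $u$ of $f \in \dom(L)$ satisfies $\|u(s)\| \le M \rho(s)^{1/2} \|f + L f\|$.
\end{Theorem}

With bounded solutions in place of tempered ones the theorem is false, already for $X = \C$. In fact, neither a smaller nor a larger power of $\rho$ can be used in Definition~\ref{def:harm}; see Section~\ref{sec:ex}.

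Theorem~\ref{Thm:op} has an exact converse. Note that no estimate uniform in $A$ is assumed in it.

\begin{Theorem}\label{Thm:conv}
For a closed operator $T$ the following conditions are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item $T$ is densely defined and non-negative;
\item for every string and every $g \in X$ there is exactly one tempered harmonic function $u$ which is differentiable at $0$ and satisfies the Robin condition $u(0) - u'(0) = g$.
\end{enumerate}
\end{Theorem}

Some consequences of well-posedness of the Caffarelli--Silvestre problem were studied in~\cite{ms21}. For a single string one can go beyond non-negative operators, and in the class of weak solutions (Definition~\ref{def:weak}) there is a complete answer. It involves the finite measure $\mu$ determined by
\begin{equation}\label{eq:mu}
 \frac{1}{1 + \psi(\lambda)} = \int_{[0, \infty)} \frac{\mu(dk)}{1 + k \lambda} , \qquad \lambda > 0 .
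\end{equation}

\begin{Theorem}\label{Thm:weak}
Let $T$ be a closed operator with no spectrum in $(-\infty, 0)$, let $A$ be a string, and let $g \in X$. The Robin problem with datum $g$ has a weak solution $u$ if and only if $k \mapsto \langle J_k g, x^* \rangle$ is in $\leb^2(\mu)$ for every $x^* \in X^*$. The solution is unique, and
\begin{equation}\label{eq:energy}
 |\langle u(0), x^* \rangle|^2 + \int_0^R |\partial_s \langle u(s), x^* \rangle|^2 ds = \int_{[0, \infty)} |\langle J_k g, x^* \rangle|^2 \mu(dk) .
\end{equation}
\end{Theorem}

\subsection{Bounded extensions}

The remaining two results relate tempered harmonic functions to the bounded classical solutions used in earlier work.

\begin{Theorem}\label{Thm:reg}
Let $T$ be densely defined and non-negative.
\begin{enumerate}[label={\rm (\alph*)}]
\item If $A((0, s)) > 0$ for all $s \in (0, R)$, then every tempered harmonic function is a continuous map from $(0, R)$ to $\dom(T^n)$, with the graph norm, for every $n$.
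\item Suppose that $R = \infty$, $A \ne 0$, and that for some $b > 1$ and $D$ we have
\begin{equation}\label{eq:doubling}
 2 A([0, s]) \le A([0, b s]) \le D A([0, s]) , \qquad s > 0 .
\end{equation}
Then every $f \in X$ is the boundary value of a unique bounded harmonic function.
\end{enumerate}
\end{Theorem}

Power weights satisfy~\eqref{eq:doubling}, so for real exponents the existence and uniqueness of bounded solutions proved in~\cite{ms20} is a special case.

\begin{Theorem}\label{Thm:sg}
For a closed operator $T$ and $C \ge 1$ the following conditions are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item $-T$ generates a $C_0$-semigroup such that $\|e^{-t T}\| \le C$ for all $t \ge 0$;
\item for every string and every $f \in X$ there is exactly one bounded harmonic function $u$ with $u(0) = f$ and, if $R < \infty$, $u(R^-) = 0$; furthermore, $\|u(s)\| \le C \|f\|$ for all $s$.
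\end{enumerate}
In this case the functions in {\rm (b)} are precisely the tempered harmonic functions.
\end{Theorem}

Neither a semigroup nor an explicit solution is available in the setting of Theorem~\ref{Thm:op}. Instead, we write~\eqref{eq:main} as an operator equation $U + T U K = Y$, where $K$ is a self-adjoint operator on the energy space of the string, and we apply the spectral theorem to~$K$. This realisation of a string follows Eckhardt and Kostenko~\cite{ek16}, and operator equations of this type are a known tool for abstract differential equations, see~\cite{vs98}. The two key steps are a bound on a spectral measure which is uniform over all strings (Lemma~\ref{lem:var}), and a uniqueness result at the critical growth rate (Lemma~\ref{lem:unique}).

\bigskip

Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:krein} deals with the scalar theory of strings. Theorems~\ref{Thm:op}--\ref{Thm:weak} are proved in Section~\ref{sec:ext} and illustrated by examples in Section~\ref{sec:ex}. Theorems~\ref{Thm:reg} and~\ref{Thm:sg} are proved in Sections~\ref{sec:reg} and~\ref{sec:sg}.

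\section{Preliminaries}
\label{sec:pre}

Vector-valued integrals are Bochner integrals. If $T$ has no spectrum in $(-\infty, 0)$, we define $J_k$ as in~\eqref{eq:M} and write $J = J_1$. Then $k T J_k = 1 - J_k$, and $\partial_k J_k = -T J_k^2$ in operator norm for $k > 0$. If $T$ is non-negative, then $T J J_k = (1 - J) J_k = k^{-1} J (1 - J_k)$ gives
\begin{equation}\label{eq:TJJ}
 \|T J J_k\| \le \frac{2 M (M + 1)}{1 + k} .
\end{equation}
If in addition $T$ is densely defined, then $J_k \to 1$ strongly as $k \to 0^+$.

\subsection{Complete Bernstein functions}
\label{sec:cbf}

A complete Bernstein function can be written as
\begin{equation}\label{eq:cbf}
 \psi(\lambda) = c + \int_{[0, \infty)} \frac{\lambda}{1 + k \lambda} \, \sigma(dk) ,
\end{equation}
where $c \ge 0$ and $\sigma$ is a non-negative measure with $\int (1 + k)^{-1} \sigma(dk) < \infty$. For a densely defined non-negative $T$, Hirsch~\cite{h72} defined $\psi(T)$ as the closure of
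\begin{equation}\label{eq:hirsch}
 f \mapsto c f + \int_{[0, \infty)} J_k T f \, \sigma(dk) , \qquad f \in \dom(T) .
\end{equation}
See~\cite{bgt15} for consistency with other functional calculi. The next lemma is a known part of this calculus, and we include a short proof.

\begin{lemma}\label{lem:hirsch}
Let $T$ be densely defined and non-negative, and let a finite measure $\mu$ satisfy~\eqref{eq:mu}. Then $1 + \psi(T)$ has the bounded inverse $S = \int J_k \, \mu(dk)$. The operator $Q = (1 + \psi(T)) J$ commutes with $J$, and
\begin{equation}\label{eq:Q}
 Q S = S Q = J , \qquad \|Q\| \le 2 M (M + 1) (1 + \psi(1)) .
\end{equation}
\end{lemma}

\begin{proof}
We have $Q = (1 + c) J + \int (1 - J) J_k \, \sigma(dk)$, so the estimate follows from~\eqref{eq:TJJ}. For $\eps \in (0, 1)$ the operator $T_\eps = (T + \eps) J_\eps$ is bounded and invertible, and
\[
 (1 + k T_\eps)^{-1} = \frac{\eps}{k + \eps} + \frac{k (1 - \eps^2)}{(k + \eps)(1 + k \eps)} \, J_{(k + \eps) / (1 + k \eps)} .
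\]
This operator has norm at most $M$, and it converges to $J_k$ in norm as $\eps \to 0^+$. The spectrum of $T_\eps$ is a compact subset of $\C \setminus (-\infty, 0]$, where the integrals in~\eqref{eq:mu} and~\eqref{eq:cbf} converge locally uniformly. By the Riesz--Dunford calculus, $Q S = S Q = J$ holds for $T_\eps$. By dominated convergence it holds for $T$.

It follows that $S$ is injective and that $S^{-1} - 1$ is a closed extension of~\eqref{eq:hirsch}. If $f = S g$, then $J_k f \to f$ and $S^{-1} J_k f = J_k g \to g$ as $k \to 0^+$. Hence $S^{-1} - 1$ is the closure of~\eqref{eq:hirsch}.
\end{proof}

\subsection{Harmonic functions}
\label{sec:harm}

Since $T$ is closed, uniform limits of harmonic functions are harmonic. Two more observations follow directly from Definition~\ref{def:harm}. If $A$ is the Lebesgue measure, then harmonic functions take values in the closure of $\dom(T)$. If $A$ consists of atoms which do not accumulate in $(0, R)$, then a continuous $u$ is harmonic if and only if it is affine between the atoms, and at each atom $r$
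\begin{equation}\label{eq:jump}
 u(r) \in \dom(T) , \qquad u'(r^+) - u'(r^-) = A(\{r\}) T u(r) .
\end{equation}

Suppose now that $T$ has no spectrum in $(-\infty, 0)$. Bounded operators which commute with $J$ preserve harmonicity. Let $u$ be harmonic, $k > 0$ and $w = J_k u$. Then $T w = (u - w) / k$ is continuous on $[0, R)$, and $w'' = A(ds) T w$ in the sense of distributions. A continuous function with vanishing second derivative is affine, and so $w$ is differentiable at $0$ and
\begin{equation}\label{eq:volterra}
 w(s) = w(0) + s w'(0) + \int_{(0, s)} (s - r) T w(r) A(dr) .
\end{equation}
We write
\[
 [w, h] = w(0) h(0) + \int_0^R w'(s) h'(s) \, ds .
\]
By~\eqref{eq:volterra} and Fubini's theorem, every absolutely continuous scalar function $h$ with compact support in $[0, R)$ satisfies
\begin{equation}\label{eq:green}
 [w, h] + \int h \, T w \, dA = h(0) (w(0) - w'(0)) .
\end{equation}

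\section{Krein's spectral theory of strings}
\label{sec:krein}

\subsection{Fundamental result}

We use Krein's theorem in the following form; see~\cite{kw82}, and Section~3.1 and Appendix~A in~\cite{km18}.

\begin{theorem}\label{thm:krein}
Let $A$ be a string with $A(\{0\}) = 0$, and let $\lambda > 0$. Among real, locally absolutely continuous functions $v$ on $[0, R)$ with $v(0) = 1$ and, if $R < \infty$, $v(R^-) = 0$, the functional
\[
 \int_0^R (v'(s))^2 ds + \lambda \int v^2 dA
\]
has a unique minimiser $\ph_\lambda$. It is non-negative and non-increasing, and $\ph_\lambda'' = \lambda \ph_\lambda A$. The minimal value $\psi(\lambda) = -\ph_\lambda'(0)$ is a complete Bernstein function. The map $A \mapsto \psi$ is a bijection onto the class of functions~\eqref{eq:cbf} with $\sigma(\{0\}) = 0$.
\end{theorem}

\subsection{Energy space}

Let $\hil$ be the real Hilbert space of locally absolutely continuous functions $v$ on $[0, R)$ such that $v' \in \leb^2((0, R))$ and, if $R < \infty$, $v(R^-) = 0$. The inner product is $[v, w]$, and we extend it bilinearly to complex-valued functions. By $\hil_c$ we denote the subspace of functions with compact support in $[0, R)$.

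Define $e_s \in \hil$ by $[v, e_s] = v(s)$. These vectors span a dense subspace, and by the Schwarz inequality
\begin{equation}\label{eq:es}
 \hnorm{e_s - e_r}^2 \le |s - r| , \qquad \hnorm{e_s}^2 \le \min\{1 + s, \rho(s)\} .
\end{equation}
Moreover, each $v \in \hil$ satisfies $v(s) = o(\rho(s)^{1/2})$ as $s \to R^-$. Indeed, if $R < \infty$, then $|v(s)| \le \rho(s)^{1/2} \|v'\|_{\leb^2((s, R))}$, while if $R = \infty$, then $|v(s)| \le |v(a)| + s^{1/2} \|v'\|_{\leb^2((a, \infty))}$ for all $a < s$.

For large $n$, let $I_n = [n, 2n]$ if $R = \infty$ and $I_n = [R - 2/n, R - 1/n]$ otherwise. Let $\ell_n$ be the length of $I_n$, so that $\rho \le 3 \ell_n$ on $I_n$. Fix smooth functions $\chi_n$ with values in $[0, 1]$, equal to $1$ to the left of $I_n$ and to $0$ to the right of it, with $|\chi_n'| \le C / \ell_n$ and $|\chi_n''| \le C / \ell_n^2$. Put
\[
 \omega_n(v) = \|v'\|_{\leb^2(I_n)} + \ell_n^{-1/2} \sup_{I_n} |v| .
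\]
By the above remarks, for every $v \in \hil$,
\begin{equation}\label{eq:omega}
 \omega_n(v) \le 3 \hnorm{v} , \qquad \lim_{n \to \infty} \omega_n(v) = 0 .
\end{equation}
In particular $\chi_n' v \to 0$ in $\leb^2((0, R))$, and so $\chi_n v \to v$ in $\hil$.

The quadratic form $\int v^2 dA$, with domain $\hil \cap \leb^2(A)$, is therefore densely defined in $\hil$. It is closed, because convergence in $\hil$ implies pointwise convergence. Let $K$ be the associated non-negative self-adjoint operator, so that
\begin{equation}\label{eq:K}
 [K v, w] = \int v w \, dA , \qquad v \in \dom(K) , \; w \in \hil \cap \leb^2(A) .
\end{equation}
Let $E$ be its spectral resolution. We write $\mu_v(B) = [E(B) e_0, v]$ and $\mu = \mu_{e_0}$. Then $\mu$ is a non-negative measure of mass at most $1$, $\mu_v([0, \infty)) = v(0)$, and
\begin{equation}\label{eq:cs}
 \int |F| \, d|\mu_v| \le \|F\|_{\leb^2(\mu)} \hnorm{v} .
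\end{equation}

\begin{lemma}\label{lem:K}
The space $\hil_c$ is a core for $K$, and $K h = \int h(r) e_r A(dr)$ for $h \in \hil_c$. For $\lambda > 0$ we have
\begin{equation}\label{eq:G}
 G_s(\lambda) := \int_{[0, \infty)} \frac{\mu_{e_s}(dk)}{1 + k \lambda} = \frac{\ph_\lambda(s)}{1 + \psi(\lambda)} .
\end{equation}
In particular, $\mu$ satisfies~\eqref{eq:mu}.
\end{lemma}

\begin{proof}
For $h \in \hil_c$ and all $w \in \hil$ we have $[\int h(r) e_r A(dr), w] = \int h w \, dA$. Hence $h \in \dom(K)$, and $K h$ is as claimed. If $w$ is orthogonal to $(1 + K) \hil_c$, then $[w, \chi_n w] = -\int \chi_n w^2 dA \le 0$, and in the limit $w = 0$. Thus $(1 + K) \hil_c$ is dense, which means that $\hil_c$ is a core.

Let $v = (1 + \lambda K)^{-1} e_0$, so that $G_s(\lambda) = v(s)$. The form $q(v, w) = [v, w] + \lambda \int v w \, dA$ satisfies $q(v, w) = w(0)$ for all $w \in \hil \cap \leb^2(A)$. If $w(0) = 1$, the Schwarz inequality gives $1 \le v(0) q(w, w)$, with equality for $w = v / v(0)$. By Theorem~\ref{thm:krein}, $v / v(0) = \ph_\lambda$ and $1 / v(0) = 1 + \psi(\lambda)$.
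\end{proof}

\subsection{Estimate at the boundary}

For $0 < s < \min\{1, R\}$ let $h_s(r) = (1 - r / s)_+$. Then $h_s \in \hil_c$, and
\begin{equation}\label{eq:hs}
 [v, h_s] = v(0) - \frac{v(s) - v(0)}{s} .
\end{equation}
Since $\hnorm{h_s}^2 = 1 + 1/s$, inequality~\eqref{eq:cs} only shows that the total variation of $\mu_{h_s}$ is $O(s^{-1/2})$. In fact it is bounded by an absolute constant.

\begin{lemma}\label{lem:var}
For every string and $0 < s < \min\{1, R\}$ we have $|\mu_{h_s}|([0, \infty)) \le 6$.
\end{lemma}

\begin{proof}
Let $b = s \int h_s \, dA$. If $b = 0$, then $K h_s = 0$ and $\mu_{h_s}$ is the unit mass at $0$. Otherwise $\nu(dr) = (s / b) h_s(r) A(dr)$ is a probability measure on $[0, s)$, and by Lemma~\ref{lem:K},
\[
 (1 + K / b) h_s = \frac{e_0}{s} + z , \qquad z = h_s + \frac{1}{s} \int (e_r - e_0) \, \nu(dr) .
\]
By~\eqref{eq:es}, $\hnorm{z} \le (\sqrt{2} + 1) s^{-1/2}$. We have $\mu_{h_s} = (1 + k / b)^{-1} (s^{-1} \mu + \mu_z)$, and so~\eqref{eq:cs} gives
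\[
 |\mu_{h_s}|([0, \infty)) \le \frac{p}{s} + (\sqrt{2} + 1) \sqrt{\frac{p}{s}} , \qquad \text{where } p = \int \frac{\mu(dk)}{1 + k / b} = \frac{1}{1 + \psi(1 / b)} .
\]
It remains to show that $p \le 2 s$. Let $v = \ph_{1/b}$. For $r \in [0, s)$ we have $1 \le v(r) + s^{1/2} \|v'\|_2$. Integrating with respect to $\nu$ and using $\nu \le (s / b) A$, we obtain
\[
 1 \le s^{1/2} \biggl( \Bigl( \frac{1}{b} \int v^2 dA \Bigr)^{1/2} + \|v'\|_2 \biggr) \le \bigl(2 s \, \psi(1 / b)\bigr)^{1/2} .
\]
Hence $p \le 2 s$, and the total variation is at most $4 + \sqrt{2}$.
\end{proof}

\section{Extension technique}
\label{sec:ext}

\subsection{Weak solutions}

In this part $T$ is a closed operator with no spectrum in $(-\infty, 0)$. Operators from $\hil$ to $X$ are real-linear.

We say that $u : [0, R) \to X$ has \emph{finite energy} if $u_{x^*}(s) = \langle u(s), x^* \rangle$ belongs to the complexification of $\hil$ for every $x^* \in X^*$. By the closed graph theorem, the map $x^* \mapsto u_{x^*}$ is then bounded. Therefore $e_s \mapsto u(s)$ extends to a bounded operator $U : \hil \to X$, and $\langle U v, x^* \rangle = [u_{x^*}, v]$. Conversely, every bounded $U$ defines a function $u(s) = U e_s$ of finite energy. By~\eqref{eq:es}, such a function is continuous, and $\|u(s)\| \le \|U\| \rho(s)^{1/2}$.

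\begin{definition}\label{def:weak}
A function $u$ of finite energy is a \emph{weak solution of the Robin problem} with datum $g \in X$ if for every $h \in \hil_c$ we have $\int h u \, dA \in \dom(T)$ and
\begin{equation}\label{eq:weak}
 U h + T \int h u \, dA = h(0) g .
\end{equation}
\end{definition}

Taking $h \in C_c^\infty((0, R))$, we see that a weak solution is a tempered harmonic function. By Lemma~\ref{lem:K}, $\int h u \, dA = U K h$. Since $\hil_c$ is a core for $K$ and $T$ is closed, \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:sylvester}
 U v + T U K v = v(0) g , \qquad v \in \dom(K) .
\end{equation}
Here and below such an identity includes the statement that $U K v \in \dom(T)$.

\begin{lemma}\label{lem:ode}
Let $V, Y : \hil \to X$ be bounded operators such that $V v + T V K v = Y v$ for all $v \in \dom(K)$. For $v \in \hil$ put $v_t = E([0, t]) v$ and $P(t) = \int_0^t V v_k \, dk$. Then
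\[
 J_t P(t) - J_a P(a) = \int_a^t J_k^2 Y v_k \, dk , \qquad 0 < a < t .
\]
\end{lemma}

\begin{proof}
By the spectral theorem, $v_t \in \dom(K)$ and $K v_t = t v_t - \int_0^t v_k \, dk$. Hence $V v_t + T (t V v_t - P(t)) = Y v_t$. Applying $J_t^2$, we get
\[
 J_t V v_t - T J_t^2 P(t) = J_t^2 Y v_t .
\]
For almost all $t$, the left-hand side is the derivative of the locally Lipschitz function $J_t P(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:weak}]
Let $B_n = \{0\} \cup [1/n, n]$ and $\hil_n = E(B_n) \hil$. On the dense subspace $\bigcup_n \hil_n$ define
\begin{equation}\label{eq:U}
 U^\circ v = \int_{[0, \infty)} J_k g \, \mu_v(dk) .
\end{equation}
This operator is bounded on each $\hil_n$. Since $\mu_{K v}(dk) = k \mu_v(dk)$ and $J_k + k T J_k = 1$, it satisfies~\eqref{eq:sylvester} for $v \in \hil_n$. Write $F_{x^*}(k) = \langle J_k g, x^* \rangle$.

Suppose that $F_{x^*} \in \leb^2(\mu)$ for all $x^*$. By the closed graph theorem, $\|F_{x^*}\|_{\leb^2(\mu)} \le C \|x^*\|$. By~\eqref{eq:cs}, $U^\circ$ extends to a bounded operator $U$ on $\hil$. Approximating $v \in \dom(K)$ by $E(B_n) v$ and using closedness of $T$, we obtain~\eqref{eq:sylvester}. Thus a weak solution exists.

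Conversely, let $u$ be a weak solution. The operator $V = (U - U^\circ) E(B_n)$ satisfies the assumption of Lemma~\ref{lem:ode} with $Y = 0$. In particular, it vanishes on the kernel of $K$, and so $P(t) = 0$ for $t < 1/n$. By the lemma, $P(t) = 0$ for all $t$. Since $P'(t) = V v$ for $t > n$, we have $V = 0$. Therefore $U = U^\circ$ on every $\hil_n$, which proves uniqueness. The same identity says that $E(B_n) u_{x^*} = (\mathbf{1}_{B_n} F_{x^*})(K) e_0$, and hence
\[
 \hnorm{E(B_n) u_{x^*}}^2 = \int_{B_n} |F_{x^*}|^2 d\mu .
\]
Letting $n \to \infty$, we find that $F_{x^*} \in \leb^2(\mu)$ and that~\eqref{eq:energy} holds.
\end{proof}

\subsection{Uniqueness}

A tempered function need not have finite energy, so uniqueness in this larger class requires a separate argument.

\begin{lemma}\label{lem:unique}
Let $T$ be non-negative. If $u$ is a tempered harmonic function, $u'(0)$ exists and $u(0) - u'(0) = 0$, then $u = 0$.
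\end{lemma}

\begin{proof}
Let $w = J u$. By~\eqref{eq:volterra}, $\chi_n w$ is a compactly supported Lipschitz function. Hence it has finite energy, and the associated operator is $V_n v = [\chi_n w, v]$. Let $v \in \dom(K)$. By~\eqref{eq:K} we have $V_n K v = \int \chi_n v w \, dA$, and so~\eqref{eq:green} gives $T V_n K v = -[w, \chi_n v]$. It follows that
\[
 V_n v + T V_n K v = \int_{I_n} \chi_n' (v' w - v w') \, ds = \int_{I_n} (2 \chi_n' v' + \chi_n'' v) w \, ds .
\]
Denote the last integral by $Y_n v$, for any $v \in \hil$. Since $\|w\| \le C \ell_n^{1/2}$ on $I_n$, we have
\begin{equation}\label{eq:Yn}
 \|Y_n v\| \le C \omega_n(v) ,
\end{equation}
with $C$ independent of $n$ and $v$.

We apply Lemma~\ref{lem:ode} to $V_n$, $Y_n$ and $v = e_s$. By~\eqref{eq:M}, $J_a P(a) \to 0$ as $a \to 0^+$. After multiplication by $(T J)^2$, the lemma gives
\[
 T J^2 (1 - J_t) \frac{P(t)}{t} = \int_0^t (T J J_k)^2 Y_n v_k \, dk .
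\]
As $t \to \infty$, we have $P(t) / t \to V_n e_s = \chi_n(s) w(s)$, and $\|T J^2 J_t\| \to 0$ by~\eqref{eq:TJJ}. Using~\eqref{eq:TJJ} and~\eqref{eq:Yn}, we obtain
\[
 \chi_n(s) \|T J^2 w(s)\| \le C \int_0^\infty \frac{\omega_n(v_k)}{(1 + k)^2} \, dk .
\]
The vectors $v_k$ are bounded in $\hil$ and do not depend on $n$. By~\eqref{eq:omega} and dominated convergence, the right-hand side tends to zero as $n \to \infty$. Thus $J^2 T w(s) = 0$, and so $T w(s) = 0$ for all $s$. Now~\eqref{eq:volterra} gives $w(s) = (1 + s) w(0)$, which is tempered only if $w(0) = 0$. Hence $w = 0$ and $u = 0$.
\end{proof}

\subsection{Dirichlet-to-Neumann operator}

For a non-negative $T$ we write
\[
 G_s(T) = \int_{[0, \infty)} J_k \, \mu_{e_s}(dk) .
\]
By~\eqref{eq:cs}, $\|G_s(T)\| \le M \hnorm{e_s}$. Note that $G_0(T)$ is the operator $S$ of Lemma~\ref{lem:hirsch}.

\begin{theorem}\label{thm:robin}
Let $T$ be densely defined and non-negative, and let $g \in X$. Then $u(s) = G_s(T) g$ is the unique tempered harmonic function which is differentiable at $0$ and satisfies $u(0) - u'(0) = g$.
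\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}. By~\eqref{eq:M} and~\eqref{eq:cs}, the integral in~\eqref{eq:U} defines a bounded operator $U$ on all of $\hil$. Thus $u$ is the weak solution constructed in the proof of Theorem~\ref{Thm:weak}, and in particular it is tempered and harmonic. By~\eqref{eq:hs}, it remains to show that $U h_s \to g$ as $s \to 0^+$.

If $g \in \dom(T)$, then $T u(r) = G_r(T) T g$ is continuous on $[0, R)$. By~\eqref{eq:weak} and $A(\{0\}) = 0$,
\[
 g - U h_s = \int h_s T u \, dA \to 0 .
\]
For every $g \in X$, Lemma~\ref{lem:var} gives $\|U h_s\| \le 6 M \|g\|$. Since $U h_s$ depends linearly on $g$ and $\dom(T)$ is dense, the convergence holds for all $g \in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:op}]
Let $u$ be tempered and harmonic, with $u(0) = 0$. By~\eqref{eq:volterra}, $w = J u$ is differentiable at $0$. By Theorem~\ref{thm:robin}, $w(s) = G_s(T) g$ with $g = -w'(0)$. Then $S g = w(0) = 0$, so that $g = 0$ by Lemma~\ref{lem:hirsch}, and $u = 0$.

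By Theorem~\ref{thm:robin}, the tempered harmonic functions which are differentiable at $0$ are exactly the functions $u(s) = G_s(T) g$ with $g \in X$. For such a function $u(0) = S g$ and $-u'(0) = g - S g$. Hence the graph of $L$ is $\{(S g, g - S g) : g \in X\}$, which is the graph of $\psi(T)$ by Lemma~\ref{lem:hirsch}. The estimate of $u$ follows from~\eqref{eq:es}.
\end{proof}

\subsection{Converse result}

\begin{proof}[Proof of Theorem~\ref{Thm:conv}]
By Theorem~\ref{thm:robin}, (a) implies~(b). Assume~(b).

\emph{Step 1.} If $A$ is the Lebesgue measure on $[0, \infty)$, then $u(0) - u'(0)$ lies in the closure of $\dom(T)$. Hence $T$ is densely defined. Next, take $R = \infty$ and $A = \tfrac{k}{2} \delta_1$ with $k > 0$. By~\eqref{eq:jump}, tempered harmonic functions are parametrised by their constant value $x \in \dom(T)$ on $[1, \infty)$, and $u(0) - u'(0) = x + k T x$. Thus $1 + k T$ is bijective, and $T$ has no spectrum in $(-\infty, 0)$.

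Suppose that~\eqref{eq:M} fails. By the uniform boundedness principle, there is $g \in X$ such that $\|J_k g\|$ is unbounded as $k \to \infty$ (case~I) or as $k \to 0^+$ (case~II). We will construct a string $A = \sum_{n \ge 1} m_n \delta_{a_n}$ for which there is no solution with datum $g$. Put
\begin{align*}
 R & = \infty , & a_n & = n , & c_n & = n + 1 , & b_n & = n + 1 && \text{in case I,} \\
 R & = 1 , & a_n & = 2^{-n} , & c_n & = 2^{1 - n} , & b_n & = 1 && \text{in case II.}
\end{align*}

\emph{Step 2.} Suppose that $A_{n - 1} = \sum_{j < n} m_j \delta_{a_j}$ has been chosen. In this step $\hil$, $e_r$ and $K$ refer to $A_{n - 1}$, regarded as a string of length $b_n$. Thus $K v = \sum_{j < n} m_j v(a_j) e_{a_j}$. For all but finitely many $k > 0$ the function
\[
 v = (1 - K / k)^{-1} e_{a_n}
\]
is well defined, and it lies in the span of the piecewise affine functions $e_{a_1}, \ldots, e_{a_n}$. In case~I, $v$ converges to $e_{a_n}$ as $k \to \infty$. In case~II, $v$ converges as $k \to 0^+$ to the projection of $e_{a_n}$ onto the kernel of $K$, which consists of the functions that vanish at $a_1, \ldots, a_{n - 1}$. In both cases the limit is
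\[
 \gamma(r) = \frac{(1 + \min\{r, a_n\}) (c_n - \max\{r, a_n\})_+}{1 + c_n} ,
\]
because $\gamma$ vanishes beyond $c_n$ and $[w, \gamma] = w(a_n)$ whenever $w(c_n^-) = 0$. We have $5^{-n} < \gamma(0) < 1$, $\gamma(a_n) > 0$ and $\sup |\gamma'| < 1$. The convergence takes place in a finite-dimensional space, so $v$ eventually has the same three properties. The number $k / v(a_n)$ tends to $\infty$ in case~I and to $0$ in case~II.

We can therefore choose $k = k_n$ so that $v_n = v$ and $m_n = k_n / v_n(a_n) > 0$ satisfy
\begin{equation}\label{eq:choice}
 \|J_{k_n} g\| \ge 6^n , \qquad 5^{-n} \le v_n(0) \le 1 , \qquad |v_n'| \le 1 ,
\end{equation}
and, for all $j < n$,
\begin{equation}\label{eq:masses}
 m_n \ge k_j \|J_{k_j}\| \quad \text{in case I,} \qquad m_n (1 + \|T J_{k_j}\|) \le 2^{-n} \quad \text{in case II.}
\end{equation}
In particular, $A$ is locally finite on $[0, R)$.

By the definition of $v_n$ and $m_n$, we have $k_n v_n = \sum_{j \le n} m_j v_n(a_j) e_{a_j}$. A Lipschitz function $u$ on $[0, b_n)$, not necessarily vanishing at $b_n$, satisfies $[u, e_r] = u(r) + e_r'(b_n^-) u(b_n^-)$. Consequently,
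\begin{equation}\label{eq:eigen}
 k_n [u, v_n] = \int v_n u \, dA_n + k_n v_n'(b_n^-) u(b_n^-) .
\end{equation}
In case~I we extend $v_n$ by zero to $[0, \infty)$.

\emph{Step 3.} Let $u$ be the solution given by~(b) for the string $A$ and the datum $g$. It is affine between the atoms. In case~II it is Lipschitz, because $\|u(s) - u(0)\| = O(s)$ and the atoms are dyadic.

We apply~\eqref{eq:green} with $w = J_{k_n} u$ and $h = v_n$. In case~II this is legitimate because $A$ vanishes near $1$ and $v_n(1^-) = 0$. We get
\[
 v_n(0) J_{k_n} g = J_{k_n} [u, v_n] + T J_{k_n} \int v_n u \, dA .
\]
By~\eqref{eq:eigen}, this can be written as
\[
 v_n(0) J_{k_n} g = [u, v_n] + T J_{k_n} z_n , \qquad z_n = \int v_n u \, d(A - A_n) - k_n v_n'(b_n^-) u(b_n^-) .
\]
In case~I the integral in $z_n$ is zero, and by~\eqref{eq:masses} and~\eqref{eq:jump},
\[
 \|T J_{k_n} z_n\| \le m_{n + 1} \|T u(n + 1)\| = \|u(n + 2) - 2 u(n + 1) + u(n)\| .
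\]
Since $u$ is tempered, both this quantity and $\|[u, v_n]\|$ are $O(n^2)$. In case~II we have $u(1^-) = 0$ and $|v_n| \le 1$, so~\eqref{eq:masses} gives $\|T J_{k_n} z_n\| \le \sup \|u\|$. Also $[u, v_n]$ is bounded, because $u$ is Lipschitz.

In both cases~\eqref{eq:choice} yields $(6/5)^n = O(n^2)$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:ex}

The strings below and their complete Bernstein functions are listed in Section~5 of~\cite{km18}. In the first two examples $X = \C$, and $T$ is multiplication by $\lambda = \kappa^2 - 1$, where $\kappa = \eps + i$ and $0 < \eps < 1$. Since $\lambda$ is not real, $T$ is non-negative.

\subsection{Quasi-relativistic string}

Let $R = \infty$ and $A(ds) = (1 + 2 s)^{-2} ds$, so that $\psi(\lambda) = (1 + \lambda)^{1/2} - 1$. Harmonic functions are spanned by
\[
 u_\pm(s) = (1 + 2 s)^{(1 \pm \kappa) / 2} , \qquad |u_\pm(s)| = (1 + 2 s)^{(1 \pm \eps) / 2} .
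\]
The tempered one is $u_-$, and $-u_-'(0) = \psi(\lambda)$. No non-zero harmonic function is bounded. Since $\eps$ is arbitrary, the condition $u = O(\rho^p)$ fails to give existence if $p < \tfrac12$, and it fails to give uniqueness if $p > \tfrac12$.

\subsection{A string of finite length}

Let $R = \tfrac12$ and $A(ds) = (1 - 2 s)^{-2} ds$, so that $\psi(\lambda) = (1 + \lambda)^{1/2} + 1$. Harmonic functions are spanned by $(1 - 2 s)^{(1 \pm \kappa) / 2}$. All of them vanish at $R$, so the Dirichlet condition alone does not select a solution. The condition $u = O(\rho^p)$ fails to give uniqueness if $p < \tfrac12$, and it fails to give existence if $p > \tfrac12$.

\subsection{Laplace operator}

On $\leb^p(\R^d)$ with $1 \le p < \infty$, and on $C_0(\R^d)$, Theorems~\ref{Thm:op} and~\ref{Thm:sg} apply to $T = -\Delta$. For $p = 2$ we recover Theorem~1 of~\cite{km18}. Since $-\Delta$ is sectorial of angle $0$ on these spaces, Theorem~\ref{Thm:op} also applies to $T = -e^{i \thet} \Delta$ for every $|\thet| < \pi$. There is no $C_0$-semigroup when $|\thet| > \pi/2$, nor when $|\thet| = \pi/2$ and $p \ne 2$, see~\cite{h60}.

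\subsection{Fractional powers}

For $\psi(\lambda) = \lambda^\beta$ with $0 < \beta < 1$, Stieltjes inversion in~\eqref{eq:mu} gives
\[
 \mu(dk) = \frac{\sin (\pi \beta)}{\pi} \, \frac{k^{\beta - 1} \, dk}{1 + 2 k^\beta \cos (\pi \beta) + k^{2 \beta}} .
\]
By Theorem~\ref{Thm:weak}, a unique weak solution exists for every $g$ as soon as $\|J_k\| \le C (k^p + k^{-p})$ with $0 \le p < \beta / 2$. For instance, the diagonal operator on $\ell^2$ with entries $2^j (-1 + i / j)$, $j \ge 1$, satisfies $\|J_k\| \le C \log(2 + 1/k)$. It is not non-negative, because $\|J_{2^{-j}}\| \ge j$.

\section{Interior regularity}
\label{sec:reg}

In this section $T$ is densely defined and non-negative. We use the following standard facts from Chapter~2 of~\cite{h06}. There are $\thet \in (\pi/2, \pi)$ and $C$, depending only on $M$, such that $T$ is sectorial of angle less than $\thet$ and $\|\lambda (\lambda - T)^{-1}\| \le C$ on the contour $\Gamma = \{|\arg \lambda| = \thet\}$, oriented downwards. If $F$ is holomorphic and $O(\min\{|\lambda|, |\lambda|^{-1}\})$ in a slightly larger sector, put
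\[
 \Phi(F) = \frac{1}{2 \pi i} \int_\Gamma F(\lambda) (\lambda - T)^{-1} d\lambda .
\]
Then $J_k \Phi(F) = \Phi((1 + k \lambda)^{-1} F)$ and $\Phi(\lambda (1 + \lambda)^{-2}) = T J^2$.

\begin{lemma}\label{lem:smooth}
For every integer $n \ge 0$ there is $N = N(n, M)$ with the following property. Suppose that $0 < r_0 < \ldots < r_N < R$ and
\begin{equation}\label{eq:eta}
 \int_{(r_{j - 1}, r_j]} (r - r_{j - 1}) A(dr) \ge \eta > 0 , \qquad j = 1, \ldots, N .
\end{equation}
Then every tempered harmonic function $u$ is a continuous map from $[r_N, R)$ to $\dom(T^n)$, and for $s \ge r_N$,
\[
 \|(1 + T)^n u(s)\| \le C(n, M, \eta) (1 + \psi(1)) (1 + s)^{1/2} \|u(0)\| .
\]
\end{lemma}

\begin{proof}
Let $\thet' = (\thet + \pi) / 2$, and choose $N$ so that $N (1 - \thet / \thet') > n + 2$. Let $s \ge r_N$. For $\lambda > 0$ and $0 < a < b < R$ we have
\[
 \ph_\lambda(a) = \ph_\lambda(b) - (b - a) \ph_\lambda'(b^+) + \lambda \int_{(a, b]} (r - a) \ph_\lambda(r) A(dr) .
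\]
As $\ph_\lambda$ is non-negative and non-increasing, $\ph_\lambda(r_{j - 1}) \ge \eta \lambda \ph_\lambda(r_j)$. By~\eqref{eq:G}, $0 \le G_s(\lambda) \le (\eta \lambda)^{-N}$ for $\lambda > 0$.

The integral in~\eqref{eq:G} extends $G_s$ holomorphically to $\C \setminus (-\infty, 0]$. For $|\arg \lambda| \le \thet'$ we have $|G_s(\lambda)| \le B$, where $B = (1 + s)^{1/2} / \sin \thet' \ge 1$. Consider the function
\[
 \log |G_s(e^{x \pm i y})| + N (x + \log \eta)(1 - y / \thet')
\]
in the strip $0 \le y \le \thet'$. It is subharmonic, it grows at most linearly, and it does not exceed $\log B$ on the boundary. By the Phragmén--Lindelöf principle it does not exceed $\log B$ in the strip. Hence, in a sector slightly larger than $\{|\arg \lambda| \le \thet\}$,
\[
 |G_s(\lambda)| \le B \min\{1, (\eta |\lambda|)^{-n - 2}\} .
\]

Let $F_s(\lambda) = \lambda (1 + \lambda)^n G_s(\lambda)$. Then $\|\Phi(F_s)\| \le C(n, M, \eta) (1 + s)^{1/2}$, and by Fubini's theorem,
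\[
 J^{n + 2} \Phi(F_s) = \Phi(\lambda (1 + \lambda)^{-2} G_s) = T J^2 G_s(T) .
\]
That is, $(1 - J) G_s(T) = J^{n + 1} \Phi(F_s)$. Since $1 = J^{n + 1} + (1 + J + \ldots + J^n)(1 - J)$, we obtain
\[
 G_s(T) = J^{n + 1} Z_s , \qquad Z_s = G_s(T) + (1 + J + \ldots + J^n) \Phi(F_s) .
\]
By~\eqref{eq:es} and dominated convergence, $Z_s$ is norm continuous on $[r_N, R)$.

Let $f = u(0)$. The tempered harmonic functions $S u(s)$ and $G_s(T) f$ have the same boundary value, so they are equal by Theorem~\ref{Thm:op}. Applying $Q$ gives $J u(s) = J^{n + 1} Q Z_s f$. Thus $u(s) = J^n Q Z_s f$, and the lemma follows from~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:reg}]
Under the assumption of~(a), for any $r_N \in (0, R)$ we can choose $r_{N - 1}, \ldots, r_0 > 0$ successively so that $A((r_{j - 1}, r_j]) > 0$. Then Lemma~\ref{lem:smooth} applies.

For~(b), let $u$ be tempered and harmonic, and fix $s > 0$. By~\eqref{eq:doubling}, $a = A([0, s])$ is positive. The function $r \mapsto u(s r)$ is tempered and harmonic for the string $\tilde{A}(B) = A(s B) / a$ and the operator $\tilde{T} = s a T$, which has the same constant $M$. The string $\tilde{A}$ satisfies~\eqref{eq:doubling} and $\tilde{A}([0, 1]) = 1$. The test function $(1 - r)_+$ in Theorem~\ref{thm:krein} shows that $\tilde{\psi}(1) \le 2$.

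Let $N = N(0, M)$ and $r_j = b^{2 (j - N)}$. The integral in~\eqref{eq:eta} for $\tilde{A}$ is at least
\[
 (b - 1) r_{j - 1} \tilde{A}((r_j / b, r_j]) \ge \tfrac12 (b - 1) r_{j - 1} \tilde{A}([0, r_j]) \ge \tfrac12 (b - 1) (b D)^{-2 N} .
\]
Lemma~\ref{lem:smooth}, applied at the point $r_N = 1$, gives $\|u(s)\| \le C(M, b, D) \|u(0)\|$. By Theorem~\ref{Thm:op}, every $f$ in the dense set $\dom(\psi(T))$ has a tempered harmonic extension. Taking uniform limits, we get a bounded harmonic extension of every $f \in X$. It is unique, because bounded functions are tempered when $R = \infty$.
\end{proof}

\section{Generators of semigroups}
\label{sec:sg}

The first half of the following proof is a maximum principle based on accretivity, which is also the source of uniqueness in~\cite{hl21}.

\begin{proof}[Proof of Theorem~\ref{Thm:sg}]
Assume~(a). Then $T$ is densely defined and non-negative. The norm $\|x\|_1 = \sup_{t \ge 0} \|e^{-t T} x\|$ satisfies $\|x\| \le \|x\|_1 \le C \|x\|$, and it makes the semigroup contractive. We claim that $\|u(s)\|_1$ is convex for every harmonic function $u$.

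Let $w = J_k u$ with $k > 0$, and let $p(s) = \|w(s)\|_1$. Fix $s \in (0, R)$ and $\eps > 0$. Choose $x^*$ of dual norm at most $1$ such that $\langle w(s), x^* \rangle = p(s)$. By contractivity, $\re \langle T w(s), x^* \rangle \ge 0$. By~\eqref{eq:volterra} and continuity of $T w$, for all small $t > 0$,
\begin{align*}
 p(s + t) + p(s - t) - 2 p(s) & \ge \int (t - |r - s|)_+ \re \langle T w(r), x^* \rangle A(dr) \\
 & \ge -\eps \int (t - |r - s|)_+ A(dr) .
\end{align*}
Let $q(s) = s^2 + \int_{(0, s)} (s - r) A(dr)$. At every point, the symmetric second differences of $p + \eps q$ are strictly positive for small $t$. Hence $p + \eps q$ minus an affine function never has an interior maximum, and so $p + \eps q$ is convex. The claim follows by letting $\eps \to 0^+$ and then $k \to 0^+$.

Suppose that $u$ is harmonic, with $u(s) = o(s)$ at infinity if $R = \infty$, and $u(R^-) = 0$ if $R < \infty$. Convexity gives
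\[
 \|u(s)\| \le (1 - s / R) \|u(0)\|_1 \le C (1 - s / R) \|u(0)\| ,
\]
where $s / \infty = 0$. This proves uniqueness, the estimate in~(b), and the last statement of the theorem. Existence holds for $f \in \dom(\psi(T))$ by Theorem~\ref{Thm:op}, and it extends to all $f \in X$ by uniform approximation.

Assume now~(b). As in Step~1 of the proof of Theorem~\ref{Thm:conv}, the Lebesgue measure shows that $T$ is densely defined. For the string $k \delta_1$ on $[0, \infty)$ we have $u(0) = (1 + k T) u(1)$, and so $1 + k T$ is bijective for every $k > 0$.

Fix $k > 0$ and $f \in X$. For $\eps \in (0, 1)$ consider the string on $[0, \infty)$ with masses $k \eps^j$ at the points $s_j = \eps^{-1} + \ldots + \eps^{-j}$, $j \ge 1$. Let $u$ be the bounded extension of $f$, and put $u_j = u(s_j)$, $u_0 = f$. Equation~\eqref{eq:jump} reads
\[
 \eps (u_{j + 1} - u_j) - (u_j - u_{j - 1}) = k T u_j .
\]
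Therefore $\|u_j - J_k u_{j - 1}\| \le 2 \eps C \|J_k\| \|f\|$. By induction, $u_n \to J_k^n f$ as $\eps \to 0^+$, and hence $\|J_k^n\| \le C$ for all $k > 0$ and $n \ge 1$. By the general Hille--Yosida theorem (Theorem~II.3.8 in~\cite{en00}), this is equivalent to~(a).
\end{proof}

\appendix

\section{Strings with an atom at the origin}
\label{app:atom}

Let $A = \beta \delta_0 + A_0$, where $\beta > 0$ and $A_0(\{0\}) = 0$. The corresponding complete Bernstein function is $\psi(\lambda) = \beta \lambda + \psi_0(\lambda)$, where $\psi_0$ corresponds to $A_0$. In this way one obtains all functions~\eqref{eq:cbf} with $\sigma(\{0\}) > 0$. The two strings have the same harmonic functions. As in~\cite{hl21,k22}, the atom enters through the boundary operator
\[
 L f = \beta T f - u'(0) ,
\]
defined for those $f \in \dom(T)$ which have a tempered harmonic extension $u$ that is differentiable at $0$.

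We check that again $L = \psi(T)$ when $T$ is densely defined and non-negative. By Theorem~\ref{Thm:op} for $A_0$, the domain of $L$ is all of $\dom(T)$, and $L = \beta T + \psi_0(T)$ is the operator~\eqref{eq:hirsch}. For $f \in \dom(T)$ and $\eps > 0$ we have
\[
 \|\psi_0(T) f\| \le M \sigma((0, \eps)) \|T f\| + \biggl(c + (M + 1) \int_{[\eps, \infty)} \frac{\sigma(dk)}{k}\biggr) \|f\| .
\]
For small $\eps$ the coefficient of $\|T f\|$ is less than $\beta$. Hence $L$ is closed, and so $L = \psi(T)$.

\end{document}
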